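\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage}

\renewcommand\thesection{\Roman{section}}
\numberwithin{equation}{section}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Quest}[equation]{Question}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\V{\mathbb{V}}
\newcommand\cO{\mathcal{O}}
\newcommand\cM{\mathcal{M}}
\newcommand\Om{\Omega}
\newcommand\Ga{\Gamma}
\newcommand\ga{\gamma}
\newcommand\la{\lambda}
\newcommand\wt{\widetilde}
\newcommand\wh{\widehat}
\newcommand\ol{\overline}
\newcommand\an{\mathrm{an}}
\DeclareMathOperator\Hom{Hom}
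\DeclareMathOperator\Gr{Gr}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\re{Re}

\begin{document}

\title{Vanishing Hodge cohomology and the Stein property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We shall settle the algebraic form of a question of Serre. A smooth complex
variety whose sheaves of algebraic differential forms have no higher
cohomology (i) is Stein if its dimension is at most two, and (ii) may fail to
be Stein in every dimension from three on. For (ii) we determine the
holomorphic functions on the torus bundle $\V_\C/\V_\Z$ of a variation of
Hodge structure. The same method shows that a holomorphic function on the
phase space of the sixth Painlev\'e equation depends only on the time.
\end{abstract}

\maketitle

\section*{Outline}
\begin{enumerate}[I.]
\item \emph{Introduction and statements of results}
\item \emph{The torus bundle case}
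\item \emph{The surface case}
\item \emph{The non-abelian case}
\item \emph{Further directions}
\end{enumerate}

\section{Introduction and statements of results}

In \cite{Se53} Serre asked whether a complex manifold must be Stein when its
sheaves of holomorphic forms have no higher cohomology (cf.\ \cite{Pe91}).
For an algebraic variety the hypothesis may instead be placed on the algebraic
forms, in the Zariski topology. This gives the question that underlies the
work of Mohan Kumar \cite{MK93} and Zhang \cite{Zh05}, \cite{Zh06}:

\begin{Quest}\label{Q}
Let $X$ be a smooth connected complex algebraic variety such that
\begin{equation}\tag{H}
H^q(X,\Om^p_X)=0\qquad\text{for all } q>0,\ p\geq 0 .
\end{equation}
Is the complex manifold $X^{\an}$ Stein?
\end{Quest}

Affine varieties satisfy (H). So does \emph{Serre's surface}, the non-trivial
$\mathbb{G}_a$-torsor over an elliptic curve. It has no non-constant regular
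function, but it is biholomorphic to $(\C^\ast)^2$
(\cite[Chapter VI]{Ha70}). Beyond these examples the following was known.
\begin{enumerate}[(a)]
\item Mohan Kumar \cite{MK93} classified the surfaces satisfying (H). Besides
affine surfaces and Serre's surfaces there are only the complements of certain
anticanonical divisors in rational surfaces. The classification does not
decide whether these are Stein.
\item Zhang \cite{Zh05} studied the threefolds that satisfy (H) and have a
non-constant regular function. In \cite{Zh06} she constructed one that is
neither affine nor a product, by letting the elliptic curve in Serre's
surface vary.
\end{enumerate}
We know of no earlier answer to Question \ref{Q}. Our main result answers it
in each dimension.

\begin{thma}
\begin{enumerate}[{\rm (i)}]
\item If $X$ satisfies {\rm (H)} and $\dim X\leq 2$, then $X^{\an}$ is Stein.
\item For every $n\geq 3$ there is a smooth quasi-projective variety of
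dimension $n$ that satisfies {\rm (H)} and is not Stein. For $n=3$ one may
take the family of Serre's surfaces
\[
X\to \PP^1\setminus\{0,1,\infty\}
\]
over the Legendre family of elliptic curves. Every holomorphic function on
this threefold is constant on the fibres.
\end{enumerate}
\end{thma}

We emphasize that (H) refers to algebraic cohomology. Serre's original
question, in which the analytic cohomology is assumed to vanish, is not
addressed here.

The reason for (ii) lies in the monodromy of the periods. Informally,
\[
\text{\emph{over an algebraic base, holomorphic functions see only the
amenable orbits of monodromy.}}
\]
To make this precise we need some notation. Let $S$ be a smooth connected
quasi-projective variety and $\V\to S$ a local system of free abelian groups
of finite rank. We set
\begin{equation}\label{TV}
T(\V)=\V_\C/\V .
\end{equation}
This is a flat holomorphic fibre bundle over $S$ with fibre $(\C^\ast)^r$. We
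denote by $\V^f$ the largest torsion-free quotient of $\V$ that has finite
monodromy.

\begin{thmb}
\begin{enumerate}[{\rm (i)}]
\item If $\V$ underlies a polarizable variation of Hodge structure, then every
holomorphic function on $T(\V)$ is pulled back from $T(\V^f)$.
\item If $\V$ underlies a graded-polarizable variation of mixed Hodge
structure, then $T(\V)$ is Stein if, and only if, $S$ is Stein and each
$\Gr^W_k\V$ has finite monodromy.
\end{enumerate}
\end{thmb}

The threefold in Theorem A is biholomorphic to $T(\V)$, where $\V$ is the
first homology of the Legendre family. More generally, every polarized abelian
scheme with infinite monodromy over a smooth affine base gives a
counterexample to Question \ref{Q} (Corollary \ref{abelian}).

Non-Stein bundles with Stein base and Stein fibre were first found by Skoda
\cite{Sk77}, and then by Demailly \cite{Dem78}. The use of a hyperbolic
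integer matrix acting by monomials is due to Coeur\'e and Loeb \cite{CL85}.
The work closest to Theorem B is that of Zaffran \cite{Za08}, who studied
$(\C^\ast)^r$-bundles over annuli through the Laurent coefficients of
holomorphic functions. We also start from these coefficients. In \cite{CL85}
and \cite{Za08} the monodromy is cyclic. Our argument uses the whole monodromy
group, together with the fact that an algebraic curve is parabolic in the
sense of potential theory.

The estimate behind Theorem B needs only a basis of the functions on the fibre
that is permuted by the monodromy. It therefore applies to non-abelian
cohomology as well. Let
\[
t:\cM\to\PP^1\setminus\{0,1,\infty\}
\]
be the phase space of the sixth Painlev\'e equation, for any value of the
parameters. Its fibres are Okamoto's spaces of initial conditions
\cite{Ok79}, each of which carries a holomorphic symplectic form.

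\begin{thmc}
Every holomorphic function on $\cM$ is a function of $t$. Consequently the
Painlev\'e vector field is the only holomorphic vector field on $\cM$ that
lifts $\partial/\partial t$ and preserves the symplectic forms of the fibres.
\end{thmc}

For Hamiltonians that are algebraic along the fibres this uniqueness is due to
Shioda and Takano \cite{ST97}. In Theorem C there is no growth condition.

Theorem B and part (ii) of Theorem A are proved in Section II. Part (i) is
proved in Section III, by combining the classification in (a) with Ueda's
theory \cite{Ue83} and a construction of the same kind for cycles of rational
curves. The rational surfaces in (a) are the spaces of initial conditions of
two of the Painlev\'e equations (cf.\ \cite{Sa01}), so that their Stein
property is to be expected from the Riemann-Hilbert correspondence
(cf.\ \cite{vdPS09}). Our proof does not use this. Theorem C is proved in
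Section IV, and Section V lists some remaining questions.

\section{The torus bundle case}

We shall say that an orbit of a group $\Ga$ is \emph{amenable} if it carries
probability measures $m_k$ such that $\|\ga m_k-m_k\|_1\to0$ for every
$\ga\in\Ga$. Two properties are immediate.
\begin{enumerate}[$\bullet$]
\item An equivariant image of an amenable orbit is amenable.
\item If an amenable orbit maps equivariantly to a compact metrizable
$\Ga$-space, then that space has an invariant probability measure.
\end{enumerate}
The analytic part of the argument is the

\begin{Prop}\label{key}
Let $B$ be a smooth connected complex algebraic curve and $\wt B\to B$ its
universal covering, with group $\Ga$. Let $\Ga$ act on a countable set $I$,
and let $\ell:I\to[1,\infty)$ satisfy $\sum_i\ell(i)^{-d}<\infty$ for some
$d>0$. Let $f_i$, $i\in I$, be holomorphic functions on $\wt B$ such that
\begin{enumerate}[{\rm (a)}]
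\item $f_{\ga i}(\ga x)=f_i(x)$ for all $\ga,i,x$;
\item for each compact $K\subset\wt B$ there are $c,C>0$ with
$|f_i|\leq Ce^{-c\ell(i)}$ on $K$ for all $i$.
\end{enumerate}
If $f_{i_0}\not\equiv0$, then the orbit $\Ga i_0$ is amenable.
\end{Prop}

\begin{proof}
We replace $I$ by $\Ga i_0$, so that no $f_i$ vanishes identically. We fix a
smooth conformal metric on $B$.

\medbreak\noindent\emph{Step 1: cut-off functions.}
The common zeros of the $f_i$ form the inverse image of a closed discrete set
$Z\subset B$. Let $B^\ast=B\setminus Z$. Its inverse image $\wt B^\ast$ is
connected. Choose a disc $U\Subset\wt B^\ast$ and a finite generating set of
$\Ga$. Then choose a connected open set $\Om\Subset\wt B^\ast$ with smooth
boundary that contains $U$ and its translates by the generators. These choices
remain fixed throughout.

Let $\epsilon>0$. There is a Lipschitz function $\chi:B^\ast\to[0,1]$ with
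compact support, equal to $1$ on the image of $\Om$, and such that
\begin{equation}\label{cutoff}
\int_B|\nabla\chi|^2\leq\epsilon^2 .
\end{equation}
Indeed, let $\tau$ be a local coordinate centred at a point. The function that
passes from $0$ to $1$ linearly in $\log|\tau|$ on
$\delta^2\leq|\tau|\leq\delta$ has Dirichlet integral $2\pi/|\log\delta|$. We
use this first at the finitely many punctures of $B$, and then at the finitely
many points of $Z$ that lie in the resulting support.

\medbreak\noindent\emph{Step 2: an energy estimate.}
Let $B_0\Subset B^\ast$ be an open neighborhood of the support of $\chi$, and
let $\wt B_0$ be its inverse image. By (a) and (b) the $f_i$ have a common
bound on $\wt B_0$. Thus for some constant $A$
\[
v_i:=A-\log|f_i|\geq1\qquad\text{on }\wt B_0 .
\]
We set $u_i=v_i^{-d/2}$, with the value $0$ at the zeros of $f_i$, and
\[
G=\sum_i u_i^2,\qquad Q=\sum_i|\nabla u_i|^2 .
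\]
On a compact subset of $\wt B_0$, condition (b) and $v_i\geq1$ give
$v_i\geq c'\ell(i)$ for some $c'>0$. Hence the first series converges locally
uniformly, and $G$ is continuous. It is positive because we have removed $Z$.
By (a), $G$ and $Q$ descend to $B_0$.

The function $u_i^2$ is convex and increasing in $\log|f_i|$, so it is
subharmonic. Away from the zeros of $f_i$ the function $v_i$ is harmonic, and
\[
\Delta(u_i^2)=d(d+1)v_i^{-d-2}|\nabla v_i|^2
=4\Bigl(1+\frac1d\Bigr)|\nabla u_i|^2 .
\]
Summing over $i$ we obtain an inequality of measures
\begin{equation}\label{sub}
\Delta G\geq4\Bigl(1+\frac1d\Bigr)Q .
\end{equation}
In particular $Q$ is locally integrable. Each $u_i$ is continuous and is
smooth off a discrete set, so it lies in $W^{1,2}_{\rm loc}$. The same is then
true of $G$, and by Cauchy-Schwarz
\begin{equation}\label{CS}
|\nabla G|\leq\sum_i|\nabla(u_i^2)|\leq2\sqrt{GQ}.
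\end{equation}

By mollification, \eqref{sub} may be tested against any non-negative,
continuous, compactly supported function in $W^{1,2}$. We take $\chi^2/G$ and
set $J=\int_B\chi^2Q/G<\infty$. Using \eqref{cutoff} and \eqref{CS},
\[
4\Bigl(1+\frac1d\Bigr)J\leq
\int_B\chi^2\frac{|\nabla G|^2}{G^2}
-2\int_B\chi\,\frac{\nabla\chi\cdot\nabla G}{G}
\leq4J+4\epsilon\sqrt J .
\]
Therefore
\begin{equation}\label{energy}
\int_B\chi^2\,\frac QG\leq d^2\epsilon^2 .
\end{equation}
The point is that this bound does not involve $A$, $c$ or $C$, over which we
have no control as $\epsilon\to0$.

\medbreak\noindent\emph{Step 3: almost invariant measures.}
Set $\mu_i=u_i^2/G$. Then $\sum_i\mu_i=1$ and
$\mu_{\ga i}(\ga x)=\mu_i(x)$. By \eqref{CS},
\[
\sum_i|\nabla\mu_i|\leq4\sqrt{Q/G}.
\]
Let $m(i)$ be the mean value of $\mu_i$ on $U$. This defines a probability
measure $m$ on $I$, and $m(\ga^{-1}i)$ is the mean value of $\mu_i$ on
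$\ga U$. For $\ga$ one of the generators, the $L^1$ Poincar\'e inequality on
$\Om$ gives
\[
\sum_i|m(\ga^{-1}i)-m(i)|\leq C_1\int_\Om\sum_i|\nabla\mu_i|
\leq C_2\Bigl(\int_B\chi^2\frac QG\Bigr)^{1/2}\leq C_2d\epsilon .
\]
Here $C_1$ and $C_2$ depend only on the choices made at the start of Step 1.
Letting $\epsilon\to0$ proves the proposition.
\end{proof}

The Hodge-theoretic input is the theorem that, for a polarizable integral
variation of Hodge structure over a quasi-projective base, the identity
component of the Zariski closure of the monodromy group is semi-simple
(\cite[4.2]{Del71}, \cite[\S7]{Sc73}). We use it through the following
standard consequence of Furstenberg's lemma.

\begin{Lem}\label{finite}
Let $L$ be a lattice and $\Ga\subset{\rm GL}(L)$ a group whose Zariski closure
has semi-simple identity component $\mathbf G$. Then every amenable orbit of
$\Ga$ in $L$ is finite.
\end{Lem}

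\begin{proof}
Suppose there is an infinite amenable orbit. It is a finite union of infinite
orbits of the normal subgroup $\Ga\cap\mathbf G$, and at least one of these is
amenable. We may thus assume that $\Ga\subset\mathbf G$. Let $\Ga n$ be the
orbit. Being infinite, it is unbounded. Hence $L_\R$ has an irreducible
summand $W$ in which the projection of $\Ga n$ is unbounded. The orbit maps
equivariantly to $\PP(W)$, so $\Ga$ preserves a probability measure on
$\PP(W)$.

Since $\mathbf G$ acts with determinant $1$, the image of $\Ga$ in
${\rm PGL}(W)$ is not relatively compact. By Furstenberg's lemma
(\cite[\S3.2]{Zi84}) the measure is then supported on a union of two proper
linear subspaces. The smallest finite union of linear subspaces containing the
support is $\Ga$-invariant. Hence a subgroup of finite index fixes a proper
non-zero subspace of $W$. That subgroup is Zariski dense in $\mathbf G$, which
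contradicts the irreducibility of $W$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $\Ga=\pi_1(S)$ and let $L$ be the dual of a fibre of $\V$. Then
\[
T(\V)=\Ga\backslash\bigl(\wt S\times\Hom(L,\C^\ast)\bigr).
\]
A holomorphic function $F$ on $T(\V)$ has a Laurent expansion
\[
F(x,z)=\sum_{n\in L}f_n(x)z^n,\qquad f_{\ga n}(\ga x)=f_n(x),
\]
where the $f_n$ are holomorphic on $\wt S$. Choose a basis of $L$, with
$\ell^1$-norm $\|n\|$ and with corresponding coordinates $z_j$. Cauchy's
estimates on the set $e^{-1}\leq|z_j|\leq e$ give
$|f_n|\leq C_Ke^{-\|n\|}$ on each compact $K\subset\wt S$. We claim that, for
any $\V$,
\begin{equation}\label{am}
f_n\not\equiv0\ \Longrightarrow\ \Ga n\text{ is amenable.}
\end{equation}
We may assume $\dim S>0$. A general one-dimensional linear section
$B\subset S$ is smooth and connected, and $\pi_1(B)\to\pi_1(S)$ is onto
(\cite[Part II]{GM88}). These curves cover a dense subset of $S$. We may thus
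choose $B$ so that $f_n$ is not identically zero on its inverse image in
$\wt S$, which is connected. Proposition \ref{key}, with $\ell(n)=1+\|n\|$ and
$d={\rm rank}\,L+1$, now gives \eqref{am}.

In case (i), Lemma \ref{finite} shows that $f_n=0$ unless $n$ has a finite
orbit. These $n$ form a saturated sublattice of $L$, which is the dual of a
fibre of $\V^f$. Thus $F$ is pulled back from $T(\V^f)$.

In case (ii), suppose first that $T(\V)$ is Stein. The identity section is a
closed submanifold, so $S$ is Stein. Each character $z^n$ of a fibre extends
to a holomorphic function on $T(\V)$, and for this extension $f_n\not\equiv0$.
By \eqref{am} every orbit in $L$ is amenable. The same then holds in every
subquotient of $L$. Lemma \ref{finite}, applied to the duals of the
$\Gr^W_k\V$, shows that they have finite monodromy.

Conversely, suppose that $S$ is Stein and that the graded pieces have finite
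monodromy. A finite unramified covering of a manifold is Stein exactly when
the manifold is, so we may assume that the graded pieces are constant. Then
$T(\V)\to S$ is a tower of principal $\C^\ast$-bundles. A principal
$\C^\ast$-bundle is a closed submanifold of a vector bundle
$\mathcal L\oplus\mathcal L^{-1}$, and so it is Stein when its base is.
\end{proof}

\begin{proof}[Proof of Theorem A{\rm (ii)}]
Let $S=\PP^1\setminus\{0,1,\infty\}$ and let $\pi:E\to S$ be the family
$y^2=x(x-1)(x-t)$. The form $dx/y$ trivializes $\Om^1_{E/S}$. Hence
$H^1(E,\cO_E)$ is a free $\cO(S)$-module of rank one. Let $\eta$ be a
generator and
\[
p:X\to E
\]
the $\mathbb G_a$-torsor with class $\eta$. Then $X$ is a smooth
quasi-projective threefold, and its fibres over $S$ are Serre's surfaces. This
is the construction of \cite{Zh06}. For completeness we verify (H).

The sheaf $p_\ast\cO_X$ is the union of the subsheaves $\mathcal F_k$ of
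polynomials of degree $\leq k$ along the fibres. We have $\mathcal F_0=\cO_E$
and
\[
0\to\mathcal F_{k-1}\to\mathcal F_k\to\cO_E\to0 .
\]
Since $S$ is affine, coherent sheaves on $E$ have no cohomology in degrees
$\geq2$. Suppose inductively that the leading coefficient gives
$H^1(\mathcal F_{k-1})\cong H^1(\cO_E)$. The connecting map
$H^0(\cO_E)\to H^1(\mathcal F_{k-1})$ then sends $1$ to $\pm k\eta$, so it is
an isomorphism. It follows that $H^1(\mathcal F_{k-1})\to H^1(\mathcal F_k)$
is zero and that $H^1(\mathcal F_k)\cong H^1(\cO_E)$. Passing to the limit,
$H^q(X,\cO_X)=0$ for $q>0$. The line bundles $\Om^1_S$, $\Om^1_{E/S}$ and
$\Om^1_{X/E}$ are trivial. Thus every exterior power of $\Om^1_X$ is an
iterated extension of copies of $\cO_X$, and (H) follows.

Next let $\V$ be the local system with fibres $H_1(E_t,\Z)$. We claim that
\begin{equation}\label{iso}
X^{\an}\cong T(\V)\qquad\text{over } S .
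\end{equation}
We have $E^{\an}=\V_\C/(F^0+\V)$. Hence $T(\V)\to E^{\an}$ is a torsor under
the pullback of the Hodge line bundle $F^0$, which is holomorphically trivial
on $S$. Since $S$ is Stein, $H^1(E^{\an},\cO)=\cO(S^{\an})\,\eta$. The class
of this torsor is therefore $g\eta$ for a holomorphic function $g$ on $S$. If
$g$ vanished at $t$, the fibre $(\C^\ast)^2$ of $T(\V)$ would contain a copy
of $E_t$, which is impossible. Thus $g$ is a unit, and rescaling by $g$ gives
\eqref{iso}.

The monodromy group of $\V$ has finite index in ${\rm SL}_2(\Z)$, so that
$\V^f=0$. By Theorem B every holomorphic function on $X^{\an}$ comes from $S$.
In particular $X^{\an}$ is not Stein.

For $n>3$ the product $X\times\mathbb A^{n-3}$ satisfies (H) by the K\"unneth
formula. It is not Stein since it contains $X$ as a closed submanifold.
\end{proof}

\begin{Cor}\label{abelian}
Let $A\to S$ be a polarized abelian scheme over a smooth connected affine
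variety, and let $A^\natural$ be its universal vector extension. Then
$A^\natural$ satisfies {\rm (H)}. It is Stein if, and only if, the monodromy
of $A\to S$ is finite.
\end{Cor}

\begin{proof}
For $p:A^\natural\to S$ we have $p_\ast\cO=\cO_S$ and $R^qp_\ast\cO=0$ for
$q>0$ (\cite{La96}, \cite{Co98}). As $A^\natural$ is a smooth group scheme,
its sheaves of forms are iterated extensions of pullbacks of vector bundles on
$S$. The projection formula then gives (H). The exponential map identifies
$(A^\natural)^{\an}$ with $T(\V)$ for $\V_s=H_1(A_s,\Z)$
(\cite[Chapter I, \S4]{MM74}), and Theorem B applies.
\end{proof}

\begin{rem}
For the threefold above, multiplication by $t-t_0$ on $\cO$ gives an injection
of $\cO(X_{t_0}^{\an})/\C$ into $H^1(X^{\an},\cO)$. Thus the analytic
cohomology is infinite dimensional, although the algebraic cohomology
vanishes.
\end{rem}

\section{The surface case}

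A curve that satisfies (H) is not complete, and so it is affine. For surfaces
we start from

\begin{Thm}[\cite{MK93}]\label{MK}
A smooth surface $X$ that satisfies {\rm (H)} is one of the following:
\begin{enumerate}[{\rm (1)}]
\item an affine surface;
\item Serre's surface over an elliptic curve;
\item $\ol X\setminus D$, where $\ol X$ is a smooth projective rational
surface and $D$ is an anticanonical divisor of type $\wt D_8$ or $\wt E_8$.
\end{enumerate}
\end{Thm}

In (3) the divisor $D$ is a configuration of $(-2)$-curves with the incidences
and multiplicities of a Kodaira fibre of type ${\rm I}_4^\ast$ or
${\rm II}^\ast$. The surfaces in (1) and (2) are Stein, and from now on $X$ is
as in (3).

We first note that \emph{$X$ contains no compact curve}. Indeed the class of
an ample line bundle vanishes in $H^1(X,\Om^1_X)=0$, whereas its pullback to
the normalization of such a curve would not. It follows that
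\begin{equation}\label{nontriv}
\cO(D)|_D\text{ is non-trivial.}
\end{equation}
For otherwise, since $H^1(\ol X,\cO)=0$, a trivialization would lift to a
section of $\cO(D)$. Its zeros would form a compact curve in $X$.

A manifold with an exhaustion function that is strictly plurisubharmonic (psh)
outside a compact set is a proper modification of a Stein space at finitely
many points (\cite{Na62}). As there is no compact curve, Theorem A(i) reduces
to showing that
\begin{equation}\label{goal}
\text{\emph{on a punctured neighborhood of $D$ there is a strictly psh
function tending to $+\infty$ at $D$.}}
\end{equation}
The steps are
\begin{enumerate}[$\bullet$]
\item pass to a cyclic covering on which $D$ becomes an elliptic curve or a
cycle of rational curves;
\item in the first case apply a theorem of Ueda;
\item in the second case construct the function directly.
\end{enumerate}

\medbreak\noindent\emph{The cyclic covering.}
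For ${\rm II}^\ast$ set $e=6$ and contract the three arms of $D$ to rational
double points, of types $A_1,A_2,A_5$. For ${\rm I}^\ast_4$ set $e=2$ and
contract the four components of multiplicity one to points of type $A_1$. The
reduced image $C'$ of $D$ is a smooth rational curve in the first case, and a
chain of five such curves in the second.

Near each singular point the new surface is $\C^2/\mu_r$ with $r\mid e$, and
$C'$ is the image of a coordinate axis $\{y=0\}$. Thus $eC'$ is a Cartier
divisor. Its pullback to $\ol X$ is $D$, because $D$ has degree zero on the
contracted curves.

Let $W'$ be a neighborhood of $C'$ that deformation retracts onto $C'$. The
line bundle $\cO(eC')$ has degree zero on each component of $C'$, and so it is
topologically trivial on $W'$. By the exponential sequence it equals $M^e$ for
a topologically trivial line bundle $M$. Let $s$ be its canonical section, and
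let
\[
\nu:W\to W'
\]
be the normalization of $\{\tau\in M:\tau^e=s\}$. The group $\mu_e$ acts on
$W$ with quotient $W'$.

At a smooth point of $W'$ the section $s$ is locally an $e$-th power, and
$\nu$ is unramified there. At a point $\C^2/\mu_r$ we have
$s=(\text{unit})\cdot y^e$, and $W$ is locally a disjoint union of $e/r$
copies of $\C^2$. Hence $W$ is smooth, and the divisor $C$ of $\tau$ is
reduced with normal crossings. There are two cases:
\begin{enumerate}[$\bullet$]
\item for $e=6$ the covering $C\to C'$ has branching indices $2,3,6$, and $C$
is an elliptic curve;
\item for $e=2$ it is branched at two points of each end of the chain, and $C$
is a cycle of eight smooth rational curves.
\end{enumerate}
In both cases
\begin{equation}\label{type}
\cO(C)|_C\text{ is trivial, and }\cO(C)|_{eC}\text{ is not.}
\end{equation}
The first assertion holds because $\cO(C)=\nu^\ast M$, and $M$ is trivial on
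the tree of rational curves $C'$. For the second, suppose $\nu^\ast M$ had a
nowhere vanishing section on $eC=\nu^{-1}(eC')$. The product of its
$\mu_e$-conjugates would trivialize $M^e=\cO(eC')$ on $eC'$. Pulling back to
$D$ would contradict \eqref{nontriv}.

It is enough to prove \eqref{goal} for $C\subset W$. The sum of the
$\mu_e$-conjugates of the function will then descend to $W'\setminus C'$.

When $C$ is elliptic, \eqref{type} says that $C$ is of finite type in the
sense of Ueda. By \cite[Theorem 1]{Ue83}, a smooth compact curve with
topologically trivial normal bundle and of finite type has a strictly psh
function on a punctured neighborhood that grows like a negative power of the
distance to the curve. This settles the case ${\rm II}^\ast$.

The remaining case is the following proposition. The shape of the function is
modelled on Ueda's. For other extensions of his theory to nodal curves see
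\cite{Ko17}.

\begin{Prop}\label{cycle}
Let $C$ be a cycle of $N\geq3$ smooth rational curves in a smooth complex
surface $W$. Assume that $\cO(C)$ is trivial on $C$ but not on $2C$. Then on a
punctured neighborhood of $C$ there is a strictly psh function that tends to
$+\infty$ at $C$.
\end{Prop}

\begin{proof}
Shrink $W$ so that it retracts onto $C$, and let $\wh W$ be its infinite
cyclic covering. The inverse image of $C$ is a chain
$\wh C=\sum_{j\in\Z}C_j$ of $(-2)$-curves. Let $\sigma$ be the covering
transformation with $\sigma(C_j)=C_{j+N}$.

\medbreak\noindent\emph{Step 1: coordinates.}
The divisors $\sum C_j$ and $\sum jC_j$ have degree zero on every $C_j$. A
finite subchain contracts to a rational singularity, and so a line bundle of
degree zero on its components is trivial near it. Thus near an arbitrarily
long finite subchain there are a holomorphic function $w$ and a meromorphic
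function $z$ with
\[
{\rm div}\,w=\sum C_j,\qquad{\rm div}\,z=\sum jC_j .
\]
We shall work near $K=\bigcup_{|j|\leq3N}C_j$. The operations below shorten
the subchain by a bounded amount, and we start with one long enough for all of
them.

At the node $C_j\cap C_{j+1}$ the functions $w^{j+1}/z$ and $z/w^j$ are local
coordinates. At the other points of $C_j$ the functions $w$ and $z/w^j$ are.
Consequently $(z,w)$ are local coordinates off $\wh C$, and the vector fields
\[
D_1=z\,\partial/\partial z,\qquad D_2=w\,\partial/\partial w
\]
are holomorphic near $K$.

A function $g$ that is holomorphic near a finite subchain has a constant value
$g_0$ on it. After dropping the two end components, $(g-g_0)/w$ is again
holomorphic. By iteration, $g$ has an expansion in powers of $w$ with
\emph{constant} coefficients. We write $O(w^k)$ for $w^k$ times a holomorphic
function. Since $\sigma^\ast w/w$ and $\sigma^\ast z/(w^Nz)$ are units,
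\[
\sigma^\ast w=w\bigl(a_0+a_1w+a_2w^2+O(w^3)\bigr),\qquad
\sigma^\ast z=b\,w^Nz\bigl(1+b_1w+O(w^2)\bigr)
\]
with $a_0b\neq0$. A trivialization of $\cO(-C)|_C$ pulls back to a constant
multiple of $w$, and so $a_0=1$. If $a_1$ were zero, then $w$ modulo $w^3$
would descend to a trivialization of $\cO(-C)|_{2C}$. Thus $a_1\neq0$, and by
rescaling $w$ we arrange that $a_1=-1$.

Set $h=1/w$. Then $\sigma^\ast h=h+1+cw+O(w^2)$ for a constant $c$. By
composition we obtain, for $|k|\leq3$ and suitable constants $b_k$,
\begin{equation}\label{sigma}
\begin{aligned}
(\sigma^k)^\ast h&=h+k(1+cw)+O(w^2),\\
(\sigma^k)^\ast w&=w\bigl(1-kw+O(w^2)\bigr),\\
(\sigma^k)^\ast z&=(bw^N)^kz\bigl(1+b_kw+O(w^2)\bigr).
\end{aligned}
\end{equation}

\medbreak\noindent\emph{Step 2: the function.}
Off $\wh C$ we define
\[
\la=\frac1{\log|bw^N|},\qquad\xi=\la\log|z|,\qquad v_0=h-(1+cw)\xi .
\]
As we approach $\wh C$ we have $\la\to0$, and $|w|=o(|\la|^m)$ for every $m$.
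The function $\xi$ measures position along the chain. It tends to $j/N$ at the
points of $C_j$ other than the nodes, and its limiting values at
$C_j\cap C_{j+1}$ lie in $[j/N,(j+1)/N]$.

Let $\rho$ be a smooth function on $\R$ that is positive on $(-2,2)$ and zero
elsewhere. Then $\theta=\rho(\xi)$ vanishes near the end components of $K$. We
extend $\theta$ and $\theta v_0$ by zero along the rest of the chain, and set
\[
v=\frac{\sum_k(\sigma^k)^\ast(\theta v_0)}{\sum_k(\sigma^k)^\ast\theta}.
\]
Near $K_0=C_0\cup\dots\cup C_{N-1}$ only the terms with $|k|\leq3$ occur, and
the denominator is bounded below. Thus $v$ descends to a smooth function on a
punctured neighborhood of $C$. We shall show that $|v|^2$ has the required
properties, and it suffices to do this near $K_0$.

\medbreak\noindent\emph{Step 3: comparison of $v$ with $v_0$.}
In this step ``derivatives'' means derivatives of order at most two in
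$D_1,D_2,\ol D_1,\ol D_2$. We write $O_\ast(|w|^2)$ for a function that is
$O(|w|^2)$ together with its derivatives. Every $O(w^2)$ is of this kind. We
have
\begin{equation}\label{der}
D_1\xi=\tfrac12\la,\qquad D_2\xi=-\tfrac N2\la\xi,\qquad
D_1\la=0,\qquad D_2\la=-\tfrac N2\la^2,
\end{equation}
and the same formulas hold for $\ol D_1,\ol D_2$. We shall call a function
\begin{enumerate}[$\bullet$]
\item \emph{tame} if it has the form $P(\xi,\la,w)+O_\ast(|w|^2)$ with $P$
smooth on $\R\times\R\times\C$;
\item \emph{negligible} if it has the form
$\la w\,g_1+\la\ol w\,g_2+O_\ast(|w|^2)$ with $g_1,g_2$ tame.
\end{enumerate}
By \eqref{der} a tame function $g$ has bounded derivatives, and
$D_1\ol D_1g=O(\la^2)$. A smooth function of tame functions is tame, and the
product of a tame and a negligible function is negligible. For a negligible
function $n$ we therefore have
\begin{equation}\label{negl}
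n\text{ and its derivatives are }O(|\la w|),\qquad
D_1\ol D_1n=O(|\la^3w|).
\end{equation}

From \eqref{sigma},
\[
(\sigma^k)^\ast\xi=
\frac{\xi+k+\la\re(b_kw)+O_\ast(|w|^2)}{1-Nk\la\re w+O_\ast(|w|^2)}
=\xi+k+(\text{negligible}).
\]
Hence $(\sigma^k)^\ast\theta$ is tame. Moreover, modulo negligible functions,
\[
(\sigma^k)^\ast v_0\equiv h+k(1+cw)-(1+cw)(\xi+k)=v_0 .
\]
It follows that
\[
v=h+r,\qquad r=-(1+cw)\xi+n,\qquad n\text{ negligible.}
\]
In particular $|v|\sim1/|w|\to\infty$.

\medbreak\noindent\emph{Step 4: the Levi form.}
The term $(1+cw)\xi$ is annihilated by $D_1\ol D_1$. Thus \eqref{der} and
\eqref{negl} give
\begin{gather*}
D_1r,\ \ol D_1r=-\tfrac12\la+O(|\la w|),\qquad
D_2r,\ \ol D_2r,\ D_2\ol D_2r=O(1),\\
D_1\ol D_2r,\ D_2\ol D_1r=O(\la^2),\qquad D_1\ol D_1r=O(|\la^3w|).
\end{gather*}
In the holomorphic coordinates $(h,\log z)$ the coordinate vector fields are
$-wD_2$ and $D_1$. At a given point we write a $(1,0)$ tangent vector as
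\[
\zeta=-\zeta_1\,wD_2+\zeta_2\,\la^{-1}D_1,\qquad
|\zeta_1|^2+|\zeta_2|^2=1 .
\]
Then, uniformly as $w\to0$,
\[
\partial v(\zeta)=\zeta_1-\tfrac12\zeta_2+o(1),\qquad
\partial\ol v(\zeta)=-\tfrac12\zeta_2+o(1),\qquad
\partial\ol\partial v(\zeta,\ol\zeta)=O(|\la w|).
\]
Since $|v|=O(1/|w|)$,
\begin{align*}
\partial\ol\partial|v|^2(\zeta,\ol\zeta)
&=|\partial v(\zeta)|^2+|\partial\ol v(\zeta)|^2
+2\re\bigl(\ol v\,\partial\ol\partial v(\zeta,\ol\zeta)\bigr)\\
&=|\zeta_1-\tfrac12\zeta_2|^2+\tfrac14|\zeta_2|^2+o(1).
\end{align*}
This is positive for small $w$.
\end{proof}

We have now established \eqref{goal} in both cases, and the proof of Theorem A
is complete.\qed

\section{The non-abelian case}

For Theorem C the torus $\Hom(L,\C^\ast)$ is replaced by a character variety,
and the monomials $z^n$ by traces along curves.

Let $\Sigma$ be a sphere with four holes. Let $Y$ be the variety of characters
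of representations $\pi_1(\Sigma)\to{\rm SL}_2(\C)$ with prescribed traces on
the four boundary circles. The traces $x_1,x_2,x_3$ along three simple closed
curves embed $Y$ in $\C^3$ as a normal cubic surface. Set
$B=\PP^1\setminus\{0,1,\infty\}$. The group $\Ga=\pi_1(B)$ is the pure mapping
class group of the four-punctured sphere, and so it acts on $Y$.

Let $I$ consist of $0$ and of the weighted curves $\alpha=k\delta$, where
$k\geq1$ and $\delta$ is the isotopy class of an essential simple closed curve
that is not parallel to the boundary. Put
\[
b_0=1,\qquad b_{k\delta}(\varrho)=\tr\varrho(\delta^k).
\]
For a weighted sum $\beta$ of boundary circles, let $b_\beta$ be the
corresponding product of traces. We shall use two known results.

\begin{Thm}[\cite{IIS06}]\label{RH}
For the boundary traces determined by the parameters, the Riemann-Hilbert map
$\cM\times_B\wt B\to\wt B\times Y$ is holomorphic, proper and
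$\Ga$-equivariant. On each fibre it is the minimal resolution of $Y$.
\end{Thm}

\begin{Thm}[\cite{CM12}, \cite{Th14}]\label{pos}
The functions $b_\alpha b_\beta$ are a basis of the ring of
${\rm SL}_2$-characters of $\Sigma$. If a monomial $x^m$ in $x_1,x_2,x_3$ has
the expansion $\sum c^m_{\alpha\beta}b_\alpha b_\beta$, then
\[
\sum|c^m_{\alpha\beta}|\,|b_\alpha(\varrho)b_\beta(\varrho)|=|x^m(\varrho)|
\]
whenever $\varrho$ lifts the holonomy of a hyperbolic metric with geodesic
boundary.
\end{Thm}

The second assertion is D.~Thurston's theorem that the bracelets basis of the
twisted skein algebra has non-negative structure constants. The bracelets are
the $b_\alpha b_\beta$ up to sign, and they take positive values at hyperbolic
metrics. By the first assertion the $b_\alpha$, $\alpha\in I$, are a basis of
$\C[Y]$. This basis is permuted by $\Ga$. We denote by $c_\alpha$ the
coefficient functionals.

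Fix six disjoint arcs that cut $\Sigma$ into four hexagons. Let $|\alpha|$ be
the total geometric intersection number of $\alpha$ with these arcs. As
$\alpha$ is determined by its six intersection numbers,
\begin{equation}\label{count}
\sum_{\alpha\in I}(1+|\alpha|)^{-7}<\infty .
\end{equation}
The substitute for Cauchy's estimates is the

\begin{Lem}\label{expand}
For every large $M$ there is a constant $A$ with the following property. For
an entire function $F=\sum F_mx^m$ on $\C^3$ the series
$c_\alpha(F):=\sum F_mc_\alpha(x^m)$ converges, and
\[
|c_\alpha(F)|\leq8e^{-M|\alpha|/2}\sup_{|x_j|\leq2A}|F| .
\]
The numbers $c_\alpha(F)$ depend only on $F|_Y$, they are $\Ga$-equivariant,
and $F=\sum c_\alpha(F)b_\alpha$ pointwise on $Y$.
\end{Lem}

\begin{proof}
Give each hexagon the shape of the right-angled hyperbolic hexagon whose three
sides on $\partial\Sigma$ have length $M$. These glue to a hyperbolic metric,
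with holonomy $\varrho_M$. Within a hexagon any two of the other three sides
are at distance $M$. The geodesic length of $\alpha$ is therefore at least
$M|\alpha|$, and
\[
|b_\alpha(\varrho_M)|\geq e^{M|\alpha|/2},\qquad
|b_\beta(\varrho_M)|\geq e^{M|\beta|/2}.
\]
On the other hand, a loop that crosses the arcs $k$ times is a word of length
at most $k$ in a fixed generating set. Hence for any representation $\varrho$
there is a $C_\varrho$ such that
\begin{equation}\label{upper}
|b_\alpha(\varrho)|\leq e^{C_\varrho|\alpha|},\qquad
|b_\beta(\varrho)|\leq e^{C_\varrho|\beta|}.
\end{equation}
The $b_\beta$ are constant on $Y$. For large $M$ their absolute values there
are thus at most $|b_\beta(\varrho_M)|$. With $A=\max_j|x_j(\varrho_M)|$,
Theorem \ref{pos} gives
\begin{equation}\label{mon}
\sum_\alpha|c_\alpha(x^m)|\,e^{M|\alpha|/2}\leq A^{\deg m}.
\end{equation}
Cauchy's estimates for the $F_m$ now give the stated bound.

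In particular $c_\alpha$ is continuous on $\cO(\C^3)$. It vanishes on the
polynomial multiples of the equation of $Y$, and hence on all its entire
multiples. It therefore descends to a continuous functional on
$\cO(Y^{\an})$. The equivariance holds on the dense subspace $\C[Y]$, and so
it holds in general. Finally, at a given point of $Y$, \eqref{upper} and
\eqref{mon} with $M$ large show that
$\sum_{m,\alpha}F_mc_\alpha(x^m)b_\alpha$ converges absolutely. Summing it in
the two orders gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem C]
By Theorem \ref{RH} and the normality of $Y$, a holomorphic function on $\cM$
gives a $\Ga$-invariant holomorphic function $F$ on $\wt B\times Y$. Since
$\wt B\times\C^3$ is Stein, $F$ extends holomorphically to it. By Lemma
\ref{expand} the functions
\[
f_\alpha(\tau)=c_\alpha\bigl(F(\tau,\cdot)\bigr),\qquad\tau\in\wt B,
\]
are holomorphic and satisfy (a) and (b) of Proposition \ref{key}, with
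$\ell(\alpha)=1+|\alpha|$. By \eqref{count} that proposition applies. Thus
$f_\alpha=0$ unless $\Ga\alpha$ is amenable.

For $\alpha\neq0$ the slope of the underlying curve gives an equivariant map
$\Ga\alpha\to\PP^1(\R)$. Here $\Ga$ acts as the level two congruence subgroup
of ${\rm PSL}_2(\Z)$. That group has parabolic elements with different fixed
points, and so it preserves no probability measure on $\PP^1(\R)$. We conclude
that $f_\alpha=0$ for $\alpha\neq0$, and $F=f_0$ is a function of $t$.

For the second statement, the difference of two vector fields as in the
theorem is vertical and symplectic. Contracting it with the symplectic form
gives a holomorphic relative $1$-form that is closed on the fibres. The space
$\cM$ contains the usual coordinate chart $B\times\C^2$, which is Zariski
dense in each fibre. Thus the fibres are simply connected and $\cM\to B$ has a
section. Integrating from this section gives a holomorphic function on $\cM$
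whose relative differential is our form. By what we have just proved the form
is zero, and the two vector fields agree.
\end{proof}

\section{Further directions}

Each of our counterexamples maps to an affine variety, and so it has some
non-constant holomorphic functions. We do not know whether this can be
avoided.

\begin{Quest}
Does a variety of positive dimension that satisfies {\rm (H)} always have a
non-constant holomorphic function?
\end{Quest}

In dimension three one may hope that the construction in Section II is the
only source of failure.

\begin{Quest}
Let $X$ be a non-Stein threefold that satisfies {\rm (H)}. Is $X$ fibred over
a curve, with general fibres Serre's surfaces of non-constant modulus?
\end{Quest}

Finally, Theorems B and C concern local systems of ranks one and two.
Proposition \ref{key} would apply in any rank, given a basis with the
properties in Lemma \ref{expand}.

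\begin{Quest}
For the universal family of curves of genus $g\geq2$, is every holomorphic
function on the relative moduli space of flat ${\rm SL}_n(\C)$-connections
constant on the fibres?
\end{Quest}

\begin{thebibliography}{vdPS09}

\bibitem[CM12]{CM12} L.~Charles and J.~March\'e, Multicurves and regular
functions on the representation variety of a surface in ${\rm SU}(2)$,
\emph{Comment. Math. Helv.} \textbf{87} (2012), 409--431.

\bibitem[CL85]{CL85} G.~Coeur\'e and J.-J.~Loeb, A counterexample to the Serre
problem with a bounded domain of $\C^2$ as fiber, \emph{Ann. of Math.}
\textbf{122} (1985), 329--334.

\bibitem[Co98]{Co98} R.~Coleman, Duality for the de Rham cohomology of an
abelian scheme, \emph{Ann. Inst. Fourier} \textbf{48} (1998), 1379--1393.

\bibitem[Del71]{Del71} P.~Deligne, Th\'eorie de Hodge II, \emph{Publ. Math.
IH\'ES} \textbf{40} (1971), 5--57.

\bibitem[Dem78]{Dem78} J.-P.~Demailly, Un exemple de fibr\'e holomorphe non de
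Stein \`a fibre $\C^2$ ayant pour base le disque ou le plan, \emph{Invent.
Math.} \textbf{48} (1978), 293--302.

\bibitem[GM88]{GM88} M.~Goresky and R.~MacPherson, \emph{Stratified Morse
Theory}, Springer, 1988.

\bibitem[Ha70]{Ha70} R.~Hartshorne, \emph{Ample Subvarieties of Algebraic
Varieties}, Lecture Notes in Math. 156, Springer, 1970.

\bibitem[IIS06]{IIS06} M.~Inaba, K.~Iwasaki and M.-H.~Saito, Dynamics of the
sixth Painlev\'e equation, \emph{S\'emin. Congr.} \textbf{14}, Soc. Math.
France, 2006, 103--167.

\bibitem[Ko17]{Ko17} T.~Koike, Ueda theory for compact curves with nodes,
\emph{Indiana Univ. Math. J.} \textbf{66} (2017), 845--876.

\bibitem[La96]{La96} G.~Laumon, Transformation de Fourier g\'en\'eralis\'ee,
arXiv:alg-geom/9603004.

\bibitem[MM74]{MM74} B.~Mazur and W.~Messing, \emph{Universal Extensions and
One Dimensional Crystalline Cohomology}, Lecture Notes in Math. 370, Springer,
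1974.

\bibitem[MK93]{MK93} N.~Mohan Kumar, Affine-like surfaces, \emph{J. Algebraic
Geom.} \textbf{2} (1993), 689--703.

\bibitem[Na62]{Na62} R.~Narasimhan, The Levi problem for complex spaces II,
\emph{Math. Ann.} \textbf{146} (1962), 195--216.

\bibitem[Ok79]{Ok79} K.~Okamoto, Sur les feuilletages associ\'es aux
\'equations du second ordre \`a points critiques fixes de P.~Painlev\'e,
\emph{Japan. J. Math.} \textbf{5} (1979), 1--79.

\bibitem[Pe91]{Pe91} T.~Peternell, Hodge-Kohomologie und Steinsche
Mannigfaltigkeiten, in \emph{Complex Analysis}, Aspects Math. E17, Vieweg,
1991, 235--246.

\bibitem[vdPS09]{vdPS09} M.~van der Put and M.-H.~Saito, Moduli spaces for
linear differential equations and the Painlev\'e equations, \emph{Ann. Inst.
Fourier} \textbf{59} (2009), 2611--2667.

\bibitem[Sa01]{Sa01} H.~Sakai, Rational surfaces associated with affine root
systems and geometry of the Painlev\'e equations, \emph{Comm. Math. Phys.}
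\textbf{220} (2001), 165--229.

\bibitem[Sc73]{Sc73} W.~Schmid, Variation of Hodge structure: the
singularities of the period mapping, \emph{Invent. Math.} \textbf{22} (1973),
211--319.

\bibitem[Se53]{Se53} J.-P.~Serre, Quelques probl\`emes globaux relatifs aux
vari\'et\'es de Stein, in \emph{Colloque sur les fonctions de plusieurs
variables}, Bruxelles, 1953, 57--68.

\bibitem[ST97]{ST97} T.~Shioda and K.~Takano, On some Hamiltonian structures
of Painlev\'e systems I, \emph{Funkcial. Ekvac.} \textbf{40} (1997), 271--291.

\bibitem[Sk77]{Sk77} H.~Skoda, Fibr\'es holomorphes \`a base et \`a fibre de
Stein, \emph{Invent. Math.} \textbf{43} (1977), 97--107.

\bibitem[Th14]{Th14} D.~Thurston, Positive basis for surface skein algebras,
\emph{Proc. Natl. Acad. Sci. USA} \textbf{111} (2014), 9725--9732.

\bibitem[Ue83]{Ue83} T.~Ueda, On the neighborhood of a compact complex curve
with topologically trivial normal bundle, \emph{J. Math. Kyoto Univ.}
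\textbf{22} (1982/83), 583--607.

\bibitem[Za08]{Za08} D.~Zaffran, Holomorphic functions on bundles over annuli,
\emph{Math. Ann.} \textbf{341} (2008), 717--733.

\bibitem[Zh05]{Zh05} J.~Zhang, Threefolds with vanishing Hodge cohomology,
\emph{Trans. Amer. Math. Soc.} \textbf{357} (2005), 1977--1994.

\bibitem[Zh06]{Zh06} J.~Zhang, There exist nontrivial threefolds with
vanishing Hodge cohomology, \emph{Michigan Math. J.} \textbf{54} (2006),
447--467.

\bibitem[Zi84]{Zi84} R.~Zimmer, \emph{Ergodic Theory and Semisimple Groups},
Birkh\"auser, 1984.

\end{thebibliography}

\end{document}
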